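\documentclass[a4paper,12pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\del}{\partial}
\newcommand{\vt}{\vartheta}
\newcommand{\hvt}{\widehat{\vartheta}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\NE}{\operatorname{NE}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\ct}{\operatorname{ct}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
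\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Slope stability at a single critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stoppa expressed the Ross-Thomas slope of a boundary curve through theta functions at one critical point of the mirror Landau-Ginzburg potential, assuming that certain residues concentrate in the large complex structure limit. We show that for the equivariant potential no such assumption is needed: the formula holds for every K\"ahler class and every negative boundary curve, on every Looijenga pair with affine interior. For the original potential we prove concentration for a boundary $(-1)$-curve $Z$ whenever $\omega+(\omega\cdot Z)K_X$ is big. A version for interior curves reaches del Pezzo surfaces of every degree. For negative boundary curves our condition is also necessary, for all K\"ahler classes on toric surfaces, and for generic classes whenever the boundary has at least three components. No mirror conjecture is assumed.
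\end{abstract}

\section{Introduction}
Let $X$ be a smooth projective rational surface over $\C$, and let $D=D_1+\dots+D_n$ be a singular, nodal anticanonical divisor such that $X\setminus D$ is affine. Examples are del Pezzo surfaces with any such divisor, and all projective toric surfaces with their toric boundary. For a K\"ahler class $\omega$ and $k>0$, the construction of Gross, Hacking and Keel \cite{GHK} gives a Landau-Ginzburg model mirror to $(X,D,k\omega)$,
\begin{equation*}
(Y_k,W_k,\Omega),\qquad W_k=\vt_{D_1}+\dots+\vt_{D_n}.
\end{equation*}
It approaches a large complex structure limit as $k\to\infty$.

Stoppa \cite{Stoppa} proposed to read $K$-stability of $(X,\omega)$ from the theta functions in this limit (see also \cite{Stoppa2}). His main result, \cite[Theorem 2.20]{Stoppa}, computes the quotient slope of a component $Z\subset D$ from their values at a critical point of $W_k$, under a concentration hypothesis. That hypothesis is examined there for particular K\"ahler classes, on some toric surfaces and on del Pezzo surfaces of degrees $5$ and $4$. This leaves the following problem.

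\medskip
\emph{For which pairs, K\"ahler classes and curves is the slope determined by theta functions at a single critical point?}
\medskip

Nef divisors never destabilise \cite[Theorem 7.1]{PanovRoss}, so the irreducible curves that matter are those with $Z^2<0$.

Our first answer is Theorem \ref{EquivThm}. \emph{If $W_k$ is replaced by its equivariant version, then the slope formula holds for all pairs, all K\"ahler classes and all negative boundary curves.} This includes the anticanonical polarisation of a del Pezzo surface.

The second answer, Theorem \ref{ChamberThm}, concerns $W_k$ itself. \emph{Concentration holds for $(-1)$-curves in an explicit convex cone of K\"ahler classes, and for boundary curves with $n\geq3$ this cone cannot be enlarged to a bigger open set. It always fails for $(-2)$-curves.} So the equivariant theory is really needed, as anticipated in \cite[Section 2.5]{Stoppa}.

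The results are stated in Section \ref{GeneralSec}, where we also discuss earlier work, and proved in Sections \ref{ChartSec}--\ref{NecessitySec}. All proofs take place on the mirror and do not use an isomorphism between the Jacobi ring and quantum cohomology. Section \ref{ExampleSec} gives examples, and corrects two of those in \cite{Stoppa}.

\section{General argument}\label{GeneralSec}
\subsection{Mirror slope}
We identify divisor classes with curve classes. By \cite[Corollary 5.3]{RossThomas}, the quotient slope of a smooth curve $Z$ is
\begin{equation}\label{slope}
\mu_c(\mathcal{O}_Z)=\frac{3}{2c}\,\frac{2\,\omega\cdot Z-c\,(K_X+Z)\cdot Z}{3\,\omega\cdot Z-c\,Z^2}.
\end{equation}
Here $c>0$ is at most the Seshadri constant of $Z$. The curve destabilises if $\mu_c(\mathcal{O}_Z)<-K_X\cdot\omega/\omega^2$.

The mirror family has base $\operatorname{Spec}\C[\NE(X)]$, and $Y_k$ is its fibre over $z^\beta=e^{-2\pi k\,\omega\cdot\beta}$. For $\alpha\in H^2(X,\R)$ let $\del_\alpha$ be the vector field on the base with $\del_\alpha z^\beta=(\alpha\cdot\beta)z^\beta$. Critical points are always taken in the smooth locus of a fibre. At a critical point, the derivative of $W$ along a lift of $\del_\alpha$ does not depend on the lift. We denote it by $\vt_\alpha$; this is the usual mirror of $\alpha$, see \cite[Section 6.2]{Barrott}. Using the torus action recalled in Section \ref{ChartSec} as a lift, we find
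\begin{equation*}
\vt_\alpha=\sum_j a_j\vt_{D_j}\ \text{ if }\ \alpha=\sum_j a_jD_j,\qquad \vt_{-K_X}=W,
\end{equation*}
in agreement with \cite{Stoppa}. We write $\Hess$ for the Hessian determinant in a basis of $\Omega$-volume one.

\begin{definition}
The curve $Z$ \emph{concentrates}, with weight $w>0$, if there are nondegenerate critical points $p_k$ of $W_k$, along a sequence $k\to\infty$, whose local residues satisfy
\begin{equation}\label{concentration}
\frac{\vt_Z\,\vt_\alpha}{\Hess W_k}\Big|_{p_k}\longrightarrow w\,Z\cdot\alpha\qquad\text{for all }\alpha\in H^2(X,\R).
\end{equation}
\end{definition}
The weight allows for several points with equal contributions, as in \cite[Section 5]{Stoppa}. Concentration and \eqref{slope} give Stoppa's formula
\begin{equation}\label{mirrorSlope}
\mu_c(\mathcal{O}_Z)=\frac{3}{2c}\lim_{k\to\infty}\frac{2\vt_\omega+c\,(W_k-\vt_Z)}{3\vt_\omega-c\,\vt_Z}\Big|_{p_k}.
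\end{equation}
This is the quotient $d(p_k)/r(p_k)$ of \cite[Section 5]{Stoppa}. In the form displayed in \cite[Theorem 2.20]{Stoppa}, the coefficients $3c$ and $2c$ should read $c/2$ and $c/3$.

\subsection{The equivariant potential}
For a smooth component $Z\subset D$ and $\lambda\in\C^*$, consider
\begin{equation*}
F=W-\lambda\log\vt_Z.
\end{equation*}
If $X$ is toric, this is the equivariant potential \cite{Givental,CCIT} for the circle which fixes $Z$ pointwise. The expression makes sense for every pair. At a critical point of $F$, let $\hvt_\alpha$ be the derivative of $F$ along a lift of $\del_\alpha$, with $\lambda$ fixed. Then $\hvt_Z=\vt_Z-\lambda$, and $\hvt_{D_j}=\vt_{D_j}$ for $D_j\neq Z$.

\begin{thm}\label{EquivThm}
Let $Z$ be a smooth component of $D$ and $\omega$ any K\"ahler class. Let $\delta$ be the least $\omega$-area of an irreducible curve other than $Z$. Choose $s\geq0$ such that $\omega+sZ$ is K\"ahler, and put
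\begin{equation*}
\lambda_k=e^{2\pi ks},\qquad \sigma_k=e^{-\pi k(\omega+sZ)\cdot Z}.
\end{equation*}
For large $k$, the function $F_k=W_k-\lambda_k\log\vt_Z$ has two nondegenerate critical points $p_k^\pm$, at which $\vt_Z\sim\lambda_k$ and $\Hess F_k\sim\pm2\lambda_k\sigma_k$, with the following properties.
\begin{enumerate}
\item[(i)] Suppose $(\omega+sZ)\cdot Z<2\delta$. If $Z^2<0$, such an $s$ exists for every $\omega$. Then $\hvt_\alpha(p^\pm_k)=\pm\sigma_k(\alpha\cdot Z+o(1))$ for all $\alpha$. Hence at either point $\vt_Z\hvt_\alpha/\Hess F_k\to\frac12Z\cdot\alpha$, and
\begin{equation}\label{equivSlope}
\mu_c(\mathcal{O}_Z)=\frac{3}{2c}\lim_{k\to\infty}\frac{2\hvt_\omega+c\,(W_k-\vt_Z)}{3\hvt_\omega-c\,(\vt_Z-\lambda_k)}\Big|_{p^\pm_k}.
\end{equation}
\item[(ii)] For any $Z^2$ and any $s$ as above, for instance $s=0$, we have
\begin{equation*}
\hvt_\alpha(p_k^+)-\hvt_\alpha(p_k^-)=2\sigma_k(\alpha\cdot Z+o(1)).
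\end{equation*}
So \eqref{equivSlope} holds with the numerator and the denominator each replaced by the difference of its values at $p_k^+$ and $p_k^-$.
\end{enumerate}
\end{thm}

For $\omega=-K_X$ and a $(-1)$-curve we have $\omega\cdot Z=1\leq\delta$, so (i) applies with $s=0$.
\begin{cor}\label{AnticanCor}
Let $X$ be a del Pezzo surface, $\omega=-K_X$, and $Z\subset D$ a $(-1)$-curve. There are critical points $p_k$ of $W_k-\log\vt_Z$ with
\begin{equation*}
\mu_c(\mathcal{O}_Z)=\frac{3}{2c}\lim_{k\to\infty}\frac{2(W_k-1)+c\,(W_k-\vt_Z)}{3(W_k-1)-c\,(\vt_Z-1)}\Big|_{p_k}.
\end{equation*}
\end{cor}

\subsection{Limiting behaviour of the original potential}
Call an irreducible curve \emph{interior} if it is not a component of $D$. It meets $D$, as $X\setminus D$ is affine. By adjunction, a negative interior curve is therefore a $(-1)$-curve meeting $D$ once. Call $\omega$ \emph{generic} if $\omega\cdot\beta\neq0$ for all nonzero $\beta\in H_2(X,\Z)$.

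\begin{thm}\label{ChamberThm}
Let $\omega$ be a K\"ahler class and $Z$ an irreducible curve with $Z^2<0$.
\begin{enumerate}
\item[(i)] Suppose that
\begin{equation}\label{big}
Z\text{ is a $(-1)$-curve and }\ \omega+(\omega\cdot Z)K_X\ \text{ is big}.
\end{equation}
If $Z$ is interior, suppose also that no other interior $(-1)$-curve of the same area meets the same component of $D$. Then for large $k$ there is a nondegenerate critical point $p_k$ of $W_k$ with
\begin{equation*}
\vt_\alpha(p_k)=-e^{-2\pi k\,\omega\cdot Z}(\alpha\cdot Z+o(1)),\qquad \Hess W_k(p_k)\sim-e^{-4\pi k\,\omega\cdot Z}.
\end{equation*}
Thus $Z$ concentrates with weight one, and \eqref{mirrorSlope} holds.
\item[(ii)] Conversely, suppose $Z\subset D$ and $n\geq3$, and that $(X,D)$ is toric or $\omega$ is generic. If $Z$ concentrates, with any weight, then \eqref{big} holds.
\item[(iii)] If $Z^2=-2$, no sequence of nondegenerate critical points of $W_k$ satisfies \eqref{mirrorSlope} for all $c$ in an interval.
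\end{enumerate}
\end{thm}

In both theorems the terms $o(1)$ decay exponentially. For a fixed $(-1)$-curve, \eqref{big} defines a nonempty open convex cone of K\"ahler classes. If $Z\subset D$ and $n\geq3$, this cone is exactly the interior of the set of classes for which $Z$ concentrates. In the toric case it is the whole set. We do not prove necessity for non-generic classes on non-toric pairs, for interior curves, or for $n\leq2$.

\begin{rmk}
Bayer \cite{Bayer} showed that a point blowup of a surface contributes one idempotent to quantum cohomology near a partial large volume limit; see also Gyenge and Szab\'o \cite{GyengeSzabo}. Gonz\'alez and Woodward \cite{GonzalezWoodward} matched critical points of toric potentials with the steps of a minimal model programme. Our use of that programme follows their idea. Kim \cite{Kim}, continuing work with Hong, located the critical points for log Calabi-Yau surfaces with generic parameters and small exceptional divisors. Theorem \ref{ChamberThm} needs, in addition, all theta functions and the residue, over the full range \eqref{big} and without a torus action on $X$. Theorem \ref{EquivThm} is modelled on Atiyah-Bott localisation to a fixed curve.
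\end{rmk}

\section{Charts on the mirror}\label{ChartSec}
\subsection{Theta functions}
We use the following facts from \cite[Sections 2, 3, 5 and 6]{GHK}. Indices are taken modulo $n$. For $n\leq2$ one first blows up nodes of $D$ and then pushes curve classes forward to $X$, as in \cite[Section 6.2]{GHK}.

\begin{enumerate}
\item[(M1)] The mirror family is $\operatorname{Spec}\cA$, where $\cA$ is free over $\C[\NE(X)]$ with basis $\{\vt_q\}$. The index $q$ runs over the integral points of a cone complex with one ray $\R_{\geq0}\bv_j$ for each $D_j$ and one quadrant for each node. We have $\vt_0=1$ and $\vt_{\bv_j}=\vt_{D_j}$. The fibres are reduced Gorenstein surfaces. The algebra is $\Z^n$-graded by
\begin{equation*}
\deg z^\beta=\sum_j(\beta\cdot D_j)\be_j,\qquad \deg\vt_{a\bv_j+b\bv_{j+1}}=a\be_j+b\be_{j+1}\quad(a,b\geq0).
\end{equation*}
The corresponding torus action preserves $\Omega$, a generator of the relative dualising sheaf.

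\item[(M2)] Let $\fm$ be the maximal monomial ideal of $\C[\NE(X)]$. Put $\ell=D_1^2$ if $n\geq2$, and $\ell=D^2-2$ if $n=1$. There is a graded homomorphism from $\cA$ to the $\fm$-adically complete ring in variables $x^{\pm1},u,v$ with the relation
\begin{equation}\label{chart}
uv=z^{D_1}x^{-\ell}f.
\end{equation}
Here $x,v,u$ have degrees $\be_1,\be_2,\be_n$. The wall function $f$ is a series of degree zero in the $z^\beta$ and $x^{-1}$, equal to $1$ modulo $\fm$. In this chart $\Omega=d\log x\wedge d\log v$.

\item[(M3)] Each $\vt_q$ has a unique expansion in monomials $z^\beta x^au^b$, $z^\beta x^av^b$ with $b\geq0$, given by broken lines. Only classes $\beta$ of effective divisors occur, here and in $f$, each in finitely many monomials. If $q\neq0$, eliminating $u$ by \eqref{chart} gives a series with no term in $x^0v^0$. Modulo $\fm$,
\begin{equation*}
W=x+u+v,\qquad \vt_{D_1}=x\quad(n\geq2).
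\end{equation*}
The functions $\vt_+=\vt_{2\bv_1+\bv_2}$ and $\vt_-=\vt_{\bv_n+2\bv_1}$, from the two sides of the ray of $D_1$, reduce to $x^2v$ and $x^2u$. For $n=1$ they reduce to $x^2v+xu^2$ and $x^2u+xv^2$.
\end{enumerate}

As $X\setminus D$ is affine, there is an ample divisor $L=\sum h_jD_j$ with all $h_j>0$. So the graded pieces of $\cA$ are finite dimensional, and the homogeneous bracket $\{\phi,\phi'\}=d\phi\wedge d\phi'/\Omega$ preserves $\cA$.

The next lemma will let us use the chart for classes that are not nef.
\begin{lem}\label{PositivityLem}
Let $\cE$ be a set of disjoint interior $(-1)$-curves, and $\cE_1$ the subset of those meeting $D_1$. Write
\begin{equation*}
f=g\prod_{E\in\cE_1}(1+z^Ex^{-1}).
\end{equation*}
Every class $\beta$ occurring in $g$ or in a theta function satisfies $\beta\cdot E\geq0$ for all $E\in\cE$.
\end{lem}
\begin{proof}
Contract $\cE$ and apply \cite[Proposition 1.3]{GHK}. After blowing up nodes of $D$, we get a toric model $\pi\colon X\to\bar X$ whose disjoint exceptional curves $E_{jl}$, meeting $D_j$, include $\cE$. These blowups affect neither the pushed forward expansions nor the numbers $\beta\cdot E$.

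By \cite[Theorem 3.25]{GHK} and the comparison of broken lines preceding it, the expansions can be computed in the plane of the fan of $\bar X$. One uses the scattering diagram generated by incoming walls with functions $\prod_l(1+z^{-E_{jl}}x_j)$, where $x_j$ is the toric monomial of $\bar D_j$. Moreover, $f$ is the product of $\prod_l(1+z^{E_{1l}}x^{-1})$ and an outgoing wall function of that diagram. All classes on its walls and broken lines lie in $\pi^*H_2(\bar X,\Z)-\sum\N E_{jl}$, so they are nonnegative on $\cE$. The remaining factors of $g$ involve classes $E_{1l}\notin\cE$, which are orthogonal to $\cE$.
\end{proof}

\subsection{Asymptotics of critical points}\label{AsympSec}
Let $\Lambda$ be the Novikov field of series $\sum c_iT^{a_i}$ with $c_i\in\C$ and real $a_i\to\infty$, and let $\val$ be its valuation. For $a\in\Lambda^*$, we write $O(a)$, respectively $o(a)$, for a scalar or convergent series whose coefficients have valuation $\geq\val a$, respectively $>\val a$. The sign $\equiv$ means equality up to $o(1)$. For any real class $\eta$, let $Y_\eta$ be the fibre over $z^\beta=T^{\eta\cdot\beta}$. Let $\K\subset\Lambda$ consist of the series converging absolutely for small $T>0$.

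\begin{lem}\label{TransferLem}
The nondegenerate critical points on $Y_\omega$ of $W$, or of $W-T^{-s}\log\vt_Z$, are finite in number and defined over $\K$. For large $k$, their values at $T=e^{-2\pi k}$ are exactly the nondegenerate critical points of $W_k$, respectively $F_k$.
\end{lem}
\begin{proof}
For an element of $\K$ of positive valuation, the norm $\sum|c_i|r^{a_i}$ tends to zero with $r$. The geometric series and the contraction principle then show that $\K$ is a henselian field. It has residue field $\C$ and value group $\R$, so it is algebraically closed. The critical equations are algebraic over $\K$, and their nondegenerate solutions form a finite reduced scheme. This description spreads out over a finitely generated subalgebra of $\K$, on which evaluation at $e^{-2\pi k}$ is a homomorphism for large $k$.
\end{proof}

So it is enough to work over $\Lambda$. We will substitute $z^\beta=T^{\eta\cdot\beta}$ in the chart and rescale $x,u,v$ by powers of $T$. Call the substitution \emph{admissible} if the valuations of the monomials tend to infinity in $f$ and in each $\vt_q$, and the monomials in the resulting expression for $uv$ have nonnegative valuation.

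In that case all sums may be rearranged, so the identities for products and brackets of theta functions persist. We obtain a Poisson map to $Y_\eta$ from the analytic surface defined by \eqref{chart} in $\{|x|=1,\ |u|,|v|\leq1\}$. Replacing $T^{\eta\cdot\beta}$ by $T^{\eta\cdot\beta}(1+\varepsilon\,\alpha\cdot\beta)$, with $\varepsilon^2=0$, shows that $\del_\alpha$ can be applied term by term.

Suppose that $\phi,\phi'\in\cA$ have independent differentials at a smooth point of the chart. Then $\{\phi,\phi'\}\neq0$ at its image, so the two Hamiltonian vector fields are independent there. Vector fields preserve the singular locus, which has dimension at most one, so the image is a smooth point. Thus $\phi,\phi'$ are local coordinates on both surfaces, and \emph{the map is a local isomorphism preserving $\Omega$}.

\section{Equivariant case}\label{EquivSec}
We prove Theorem \ref{EquivThm}. Take $D_1=Z$; as $Z$ is smooth, $n\geq2$. Put $\omega_s=\omega+sZ$, $\lambda=T^{-s}$ and $\sigma=T^{\omega_s\cdot Z/2}$. Substitute $z^\beta=T^{\omega\cdot\beta}$ and replace $x$ by $\lambda x$.

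A monomial of degree $m$ and class $\beta$ contains $x$ to the power $a=m_1-\beta\cdot Z$. So it acquires valuation $\omega_s\cdot\beta-sm_1$. Since $\omega_s$ is ample, the substitution is admissible, and \eqref{chart} becomes $uv=\sigma^2x^{-\ell}f$ with $f\equiv1$.

Consider a monomial of $\vt_{D_j}$ with $\beta\neq0$. The grading gives $\beta\cdot(D-Z)\leq1$, while $Z\cdot(D-Z)=2$. So an effective divisor of class $\beta$ has a component other than $Z$, and both $\omega\cdot\beta$ and $\omega_s\cdot\beta$ are at least $\delta$. For $j\neq1$ the valuation of the monomial is $\omega_s\cdot\beta\geq\delta$. For $j=1$ the grading gives $0<L\cdot\beta\leq h_1(1-a)$. Hence $a\leq0$, and the valuation is $\omega\cdot\beta-sa\geq\delta$. Therefore
\begin{equation*}
\vt_Z=\lambda x+O(T^\delta),\qquad W=\lambda x+u+v+O(T^\delta).
\end{equation*}
Expanding the logarithm and dropping the constant $\lambda\log\lambda$, we get
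\begin{equation*}
F=\lambda(x-\log x)+u+v+R(x,u,v),\qquad R=O(T^\delta),\quad\del_\alpha R=O(T^\delta).
\end{equation*}

Now set $v=\sigma y$ and $u=\sigma x^{-\ell}f/y$, with $|y|=1$. Then
\begin{equation*}
F=\lambda(x-\log x)+R(x,0,0)+\sigma\big(y+x^{-\ell}y^{-1}\big)+o(\sigma),
\end{equation*}
and so
\begin{equation*}
\lambda^{-1}x\del_xF\equiv x-1,\qquad \sigma^{-1}y\del_yF\equiv y-x^{-\ell}y^{-1}.
\end{equation*}
Hensel's lemma gives critical points $p^\pm$ with $(x,y)\equiv(1,\pm1)$. Up to $O(\sigma)$ the first equation does not involve $y$, so $x(p^+)-x(p^-)=O(\sigma)$.

In the coordinates $\log x,\log y$, the Hessian matrix has diagonal entries $\lambda+o(\lambda)$ and $\pm2\sigma+o(\sigma)$, and off-diagonal entries $O(\sigma)$. Thus $\Hess F(p^\pm)=\pm2\lambda\sigma(1+o(1))$. Also
\begin{equation*}
\{\lambda^{-1}\vt_Z,\lambda^{-2}\vt_+\}=\sigma x^3y+o(\sigma)\neq0.
\end{equation*}
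By Section \ref{AsympSec}, the $p^\pm$ give nondegenerate critical points on $Y_\omega$. They are distinct because their Hessians differ.

Apply $\del_\alpha$ with $x$ and $v$ fixed. By \eqref{chart}, $\del_\alpha u=(\alpha\cdot Z+o(1))u$. Hence
\begin{equation*}
\hvt_\alpha(p^\pm)=(\del_\alpha R)(x(p^\pm),0,0)\pm\sigma\,\alpha\cdot Z+o(\sigma).
\end{equation*}
The first term is $O(T^\delta)$, which is $o(\sigma)$ when $\omega_s\cdot Z<2\delta$. In every case its values at $p^+$ and $p^-$ differ by $O(T^\delta\sigma)$. With Lemma \ref{TransferLem}, this proves the asymptotics in (i) and (ii). The slope formulae follow from \eqref{slope}, since $\hvt_{-K_X}-\hvt_Z=W-\vt_Z$.

Finally, let $Z^2<0$. By Nakai's criterion $\omega_s$ is K\"ahler for $0\leq s<\omega\cdot Z/|Z^2|$, and $\omega_s\cdot Z$ tends to zero at the end of this interval. So $s$ can be chosen as in (i). \qed

\section{Non-equivariant case}\label{ChamberSec}
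We prove Theorem \ref{ChamberThm} (i). Put $t=\omega\cdot Z$ and $\eta=\omega+tK_X$. Acting by $(T^t,\dots,T^t)$ identifies $(Y_\omega,W,\Omega)$ with $(Y_\eta,T^tW,\Omega)$. So we must find a critical point $p\in Y_\eta$ with
\begin{equation}\label{goal}
\vt_\alpha(p)\equiv-\alpha\cdot Z,\qquad \Hess W(p)\equiv-1.
\end{equation}
The class $\eta$ need not be nef, so some $z^\beta$ can be large. We first show that the chart converges anyway.

\subsection{Minimal models}\label{MMPSec}
Recall the minimal model programme with scaling of $\omega$. Let $\tau$ be the supremum of the $t'$ for which $\omega+t'K_X$ is big. For $0\leq t'<\tau$, the steps up to and including time $t'$ give a birational morphism $\pi\colon X\to X'$ to a smooth surface, with $\pi_*(\omega+t'K_X)$ ample. The total transforms $C_l$ of the contracted curves satisfy $C_l\cdot C_m=-\delta_{lm}$ and $\omega\cdot C_l\leq t'$, and
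\begin{equation}\label{zariski}
\omega+t'K_X=\pi^*\pi_*(\omega+t'K_X)+\sum_l(t'-\omega\cdot C_l)\,C_l.
\end{equation}
Every $(-1)$-curve contracted by $\pi$ is one of the $C_l$. The programme ends at time $\tau$ with $\PP^2$ or a ruled surface. The pullback $\beta_0$ of a line, respectively a fibre, satisfies $(\omega+\tau K_X)\cdot\beta_0=0$.

\begin{lem}\label{DecompositionLem}
Assume \eqref{big}. Then $\eta=A+N$, where $A$ is the pullback of an ample class from the blowdown of $Z$, and $N$ is an effective $\R$-divisor disjoint from $Z$. The interior curves in $\operatorname{Supp}N$ are disjoint $(-1)$-curves of area at most $t$.
\end{lem}
\begin{proof}
Take $t'=t<\tau$. Since $\eta\cdot Z=0$, \eqref{zariski} shows that $Z$ is contracted, say $Z=C_{l_0}$. No other $C_l$ contains $Z$, since it would then have area greater than $t$. As $C_l\cdot Z=0$, these $C_l$ are disjoint from $Z$. Choose an effective divisor $G$ supported on their union and negative on each of its components. For small $\epsilon>0$, take $A=\pi^*\pi_*\eta-\epsilon G$ and $N=\eta-A$. An interior curve in $\operatorname{Supp}N$ is a contracted $(-1)$-curve, so it is one of the $C_l$. This gives the last claim.
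\end{proof}

\subsection{Convergence of theta functions}
Number the components so that $D_1=Z$ in the boundary case, and $D_1\cdot Z=1$ in the interior case. Let $\cE$ be the set of interior curves in $Z\cup\operatorname{Supp}N$, and let $g$ be as in Lemma \ref{PositivityLem}. Write $N=\sum\nu_jD_j+N'$, with $N'$ supported on $\cE$. Note that $\nu_1=0$. Substitute $z^\beta=T^{\eta\cdot\beta}$, and replace $u,v$ by $T^{\nu_n}u$, $T^{\nu_2}v$.

\begin{lem}\label{ConvergenceLem}
Let $\phi$ be $g$ or a theta function, of degree $m$. The valuations of the monomials of $T^{-\nu\cdot m}\phi$ are nonnegative and tend to infinity. If $\phi$ is $g$, $\vt_{D_j}$ or $\vt_\pm$, they are positive for $\beta\neq0$.
\end{lem}
\begin{proof}
By the grading and Lemma \ref{PositivityLem}, a monomial $z^\beta x^av^b$ contributes with valuation
\begin{equation*}
\eta\cdot\beta+b\nu_2-\nu\cdot m=A\cdot\beta+N'\cdot\beta\geq A\cdot\beta\geq0.
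\end{equation*}
The same holds for $z^\beta x^au^b$.

In the boundary case put $B=D-Z$. Then $B\cdot Z=2$, and $B\cdot\beta\leq\sum_{j\neq1}m_j$ by the grading. In the interior case put $B=-Z$. Then $B\cdot Z=1$, and $B\cdot\beta\leq0$ by Lemma \ref{PositivityLem}. In both cases $A+\epsilon B$ is ample for small $\epsilon>0$. So only finitely many of the classes in $\phi$ have $A\cdot\beta$ below a given bound.

If $A\cdot\beta=0$, then $\beta=rZ$ with $r\in\N$. For the functions listed, the bound on $B\cdot\beta$ forces $r=0$.
\end{proof}

\subsection{Boundary curves}
Here $\ell=-1$. Since $N$ is disjoint from $D_1$, we have $\nu_2=\nu_n=0$ and $f=g\equiv1$. The relation becomes $uv=xf$, so the substitution is admissible. On $|x|=|v|=1$, Lemma \ref{ConvergenceLem} and (M3) give
\begin{equation*}
W\equiv x+v+x/v,\qquad \del_\alpha W\equiv(\alpha\cdot Z)\,x/v,
\end{equation*}
where $\del_\alpha$ is taken with $x,v$ fixed. The Laurent polynomial $x+v+x/v$ has a critical point at $(1,-1)$, with logarithmic Hessian $\left(\begin{smallmatrix}0&1\\1&-2\end{smallmatrix}\right)$. By Hensel's lemma it lifts to a critical point $p$ satisfying \eqref{goal}. The functions $\vt_{D_1}\equiv x$ and $\vt_+\equiv x^2v$ have independent differentials at $p$, so Section \ref{AsympSec} applies.

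\subsection{Interior curves}
Now $Z\in\cE_1$. Put $D'=D_1+\sum_{E\in\cE_1}E$ and $\ell'=\ell+|\cE_1|$. The relation becomes
\begin{equation*}
uv=\kappa\,h(x),\qquad \kappa=T^{-\nu_2-\nu_n}z^{D'},\qquad h=x^{-\ell'}g\prod_{E\in\cE_1}(1+z^{-E}x).
\end{equation*}
We have $N\cdot D'=\nu_2+\nu_n$, so $\val\kappa=A\cdot D'>0$. Next, $\val z^{-E}=t-\omega\cdot E$. This is zero for $E=Z$. It is positive for the other $E\in\cE_1$, by Lemma \ref{DecompositionLem} and the assumption on areas. So the substitution is admissible, and
\begin{equation*}
h\equiv x^{-\ell'}(1+x),\qquad \del_\alpha h\equiv-(\alpha\cdot Z)\,x^{1-\ell'}.
\end{equation*}
As series in three variables, $W\equiv x+\epsilon_-u+\epsilon_+v$ with $\epsilon_\pm\in\{0,1\}$, and $\del_\alpha W\equiv0$.

Write $u=\kappa u_1$, $v=\kappa v_1$. The Lagrange equations for $W$ on the surface are
\begin{equation*}
h=\kappa u_1v_1,\qquad v_1W_x+h'W_u=0,\qquad u_1W_x+h'W_v=0.
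\end{equation*}
Their reductions have a simple solution with $x=-1$. So there is a critical point $p$ with $x\equiv-1$ and $u,v=O(\kappa)$. Since $h'(p)$ is a unit, $u,v$ are local coordinates at $p$.

Lift $\del_\alpha$ keeping $u,v$ fixed. As $h(p)\equiv0$ and $W_x\equiv1$, we get
\begin{equation*}
\vt_\alpha(p)\equiv-\del_\alpha h/h'\equiv-\alpha\cdot Z.
\end{equation*}
In these coordinates $\Omega=du\wedge dv/(\kappa xh')$. At $p$, the derivatives $x_u,x_v,x_{uu},x_{vv}$ are $O(1)$, and $x_{uv}=(\kappa h')^{-1}+O(1)$. So the Hessian matrix of $W$ has diagonal entries $O(1)$ and off-diagonal entries $W_x(\kappa h')^{-1}+O(1)$. Hence $\Hess W(p)\equiv-x^2\equiv-1$.

Finally, by (M3) and Lemma \ref{ConvergenceLem}, the differentials of $W,\vt_+,\vt_-$ at $p$ span the cotangent space of the ambient three-dimensional space. Two of them are therefore independent on the surface, and Section \ref{AsympSec} applies. This proves \eqref{goal}, and with it Theorem \ref{ChamberThm} (i). \qed

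\section{Necessary conditions}\label{NecessitySec}
We prove parts (ii) and (iii) of Theorem \ref{ChamberThm}. Take $D_1=Z$, so that $\ell=Z^2<0$ and $D\cdot Z=\ell+2$. By Lemma \ref{TransferLem}, after passing to a subsequence, the points $p_k$ come from one critical point $p\in Y_\omega$.

\subsection{$(-2)$-curves}
Suppose $\ell=-2$ and \eqref{mirrorSlope} holds on an interval. Let $[a_1:a_2:a_3]$ be the limit of $[\vt_\omega:W_k:\vt_Z]$ along $p_k$. Then, as rational functions of $c$,
\begin{equation*}
\frac{2a_1+c(a_2-a_3)}{3a_1-ca_3}=\frac{2\,\omega\cdot Z+2c}{3\,\omega\cdot Z+2c}.
\end{equation*}
The right hand side is not constant, so $[a_1:a_2:a_3]=[\omega\cdot Z:0:-2]$. In particular $\val\vt_\omega(p)<\val W(p)$. But $T\frac{d}{dT}$ induces $\del_\omega$ on the base, so $\vt_\omega(p)=T\frac{d}{dT}W(p)$. This operator does not lower valuations. The contradiction proves (iii).

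\subsection{Toric case}
Here the $\vt_{D_j}$ are monomials, whose exponents $\bv_j$ generate the rays of the fan, and $\prod_j\vt_{D_j}^{\beta\cdot D_j}=z^\beta$ for all $\beta$. Taking valuations gives
\begin{equation}\label{toricClass}
\omega=\sum_j\val(\vt_{D_j}(p))\,D_j.
\end{equation}
Put $\rho=w\Hess W(p)/\vt_Z(p)$. Then \eqref{concentration} says that $\vt_{D_j}(p)/\rho\equiv Z\cdot D_j$. In particular $\Hess W(p)/\rho^2\equiv\ell/w$. On the other hand, $\bv_n+\ell\bv_1+\bv_2=0$, so
\begin{equation*}
\rho^{-2}\Hess W(p)=\rho^{-2}\sum_{i<j}\det(\bv_i,\bv_j)^2\,\vt_{D_i}(p)\vt_{D_j}(p)\equiv\ell(\ell+2).
\end{equation*}
Hence $w(\ell+2)=1$. As $w>0$ and $\ell<0$, this forces $\ell=-1$.

Let $t=\val\rho$. By \eqref{toricClass}, $\omega+tK_X=\sum_{j\neq n,1,2}b_jD_j$ with all $b_j>0$. Intersecting with $Z$ gives $t=\omega\cdot Z$. Since $\bv_1=\bv_n+\bv_2$, some character is positive on $\bv_n,\bv_1,\bv_2$. Adding a small multiple of its divisor makes the coefficient of every $D_j$ positive. So the class is big.

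\subsection{Non-toric case}
Suppose that $\omega$ is generic and $n\geq3$. We cannot assume that $p$ lies in one of our charts, and a theta function might be small at $p$ because large monomials cancel. We will use the nonzero limit of the residue to exclude this. The argument is an elementary form of the principle that a logarithmic volume form has maximal norm exactly at the monomial valuations, which make up the essential skeleton used in \cite{KeelYu}.

Let $\Gamma=\omega\cdot H_2(X,\Q)$, and let $\Lambda_\Gamma\subset\Lambda$ be the algebraically closed field of series with exponents in $\Gamma$. By genericity we may write $z^\gamma=T^{\omega\cdot\gamma}$ for rational $\gamma$, and $\del_\alpha$ acts term by term on $\Lambda_\Gamma$. Regard $Y=Y_\omega$ as a surface over $\Lambda_\Gamma$. It is a geometric generic fibre of the mirror family, and $p$ is defined over $\Lambda_\Gamma$. We quote two results.

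\begin{enumerate}
\item[(M4)] $Y$ is smooth, and is the complement of an anticanonical cycle in a rational surface (\cite{GHK} and \cite[Theorem 1.8]{LaiZhou}). By \cite[Proposition 1.3]{GHK} it contains a dense open torus. Let $\xi_1,\xi_2$ be coordinates on it.
\item[(M5)] Let $\beta$ be a nef class. Fix a general $\PP^1$ with $\beta\cdot D+1$ marked points. The coefficient of $z^\beta\vt_0$ in $\prod_j\vt_{D_j}^{\beta\cdot D_j}$ is the number of maps $\PP^1\to X$ of class $\beta$ which send the last point to a fixed general point, and meet $D$ transversally in the prescribed components at the others \cite[Theorem 1.1]{Mandel}.
\end{enumerate}
The number in (M5) is positive for the class $\beta_0$ of Section \ref{MMPSec}. For a fibre this is clear. For a line, consider the pencil through the general point. The cross-ratio of the four points degenerates when the line passes through a node of the image of $D$, so it takes every general value.

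The next lemma is a form of the trace formula in \cite{MandelTrop}. We include the short proof.
\begin{lem}\label{TraceLem}
We have $\Omega=r\,d\log\xi_1\wedge d\log\xi_2$ with $r\in\Q^*$. The constant term of a regular function on $Y$, as a Laurent polynomial in $\xi$, is its coefficient of $\vt_0$.
\end{lem}
\begin{proof}
Substitute $z^\beta=T^{\omega\cdot\beta}$ in the chart and eliminate $u$. This gives a Poisson homomorphism from $\mathcal{O}(Y)$ to the field of series in $T$ with coefficients in $\C((x))((v))$. It is injective, as $\vt_{D_1}\equiv x$ and $\vt_{D_2}\equiv v$, so it extends to rational functions. Let $\ct$ be the coefficient of $x^0v^0$. It vanishes on brackets, and by (M3) it gives the coefficient of $\vt_0$ on $\mathcal{O}(Y)$.

Since $\Omega$ has no zeros, $\{\xi_1,\xi_2\}=r^{-1}\xi^m\xi_1\xi_2$ for some $r\in\Lambda_\Gamma^*$ and $m\in\Z^2$. Then every monomial other than $\xi^m$ is a multiple of a bracket of monomials. As $\ct(1)=1$, we get $m=0$, and $\ct$ is the constant term in $\xi$. Finally, $r^{-1}=\ct\{\log\xi_1,\log\xi_2\}$ is the determinant of the leading exponents of $\xi_1,\xi_2$ in $x,v$, which is an integer.
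\end{proof}

\emph{The critical value.} Put $V=W(p)$, so that $\vt_\alpha(p)=\del_\alpha V$. By \eqref{concentration}, $V\neq0$. If $z^\gamma$ is its leading monomial, then $\vt_\alpha(p)/V\equiv\alpha\cdot\gamma$, and $\alpha=D$ gives $D\cdot\gamma=1$. Concentration forces $\gamma$ to be proportional to $Z$. Thus $\ell\neq-2$, and
\begin{equation}\label{leading}
\gamma=\frac{Z}{\ell+2},\qquad \frac{V^2}{\Hess W(p)}\equiv\frac{w(\ell+2)^2}{\ell}.
\end{equation}

\emph{Moving the critical point.} Enlarge the coefficient field $\C$ of $\Lambda_\Gamma$ to $\bigcup_i\C(\zeta_1^{1/i},\zeta_2^{1/i})$. Let $\psi$ be the embedding of $\Lambda_\Gamma$ in the larger field given by $z^\beta\mapsto\zeta_1^{\beta\cdot D_1}\zeta_2^{\beta\cdot D_2}z^\beta$. Define a point $P$ of $Y$ over the larger field by
\begin{equation*}
\phi(P)=\zeta_1^{-m_1}\zeta_2^{-m_2}\,\psi(\phi(p))\qquad\text{for $\phi\in\cA$ of degree $m$}.
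\end{equation*}
By (M1), $P$ is a critical point of $W_\zeta=\zeta_1\vt_{D_1}+\zeta_2\vt_{D_2}+\sum_{j>2}\vt_{D_j}$, with value $U=\psi(V)$ and Hessian $\psi(\Hess W(p))$.

Let $\del_i=\zeta_i\,\del/\del\zeta_i$, and let $P_i=\del_iP$ be the corresponding tangent vectors at $P$. Differentiating the identities $dW_\zeta(P)=0$ and $\del_iU=\zeta_i\vt_{D_i}(P)$ gives
\begin{equation*}
\nabla^2W_\zeta(P_i,P_j)=\delta_{ij}\del_iU-\del_i\del_jU=U\big(\delta_{ij}\gamma_i-\gamma_i\gamma_j+o(1)\big),
\end{equation*}
where $\gamma_i=D_i\cdot\gamma$. Since $n\geq3$, we have $\gamma_1=\ell/(\ell+2)$ and $\gamma_2=1/(\ell+2)$. The determinant of this matrix is $\Omega(P_1,P_2)^2\Hess W_\zeta(P)$. Using \eqref{leading}, we find
\begin{equation}\label{gram}
\Omega(P_1,P_2)^2\equiv\frac{w(\ell+2)^2}{\ell}\,\gamma_1\gamma_2(1-\gamma_1-\gamma_2)=\frac{w}{\ell+2}.
\end{equation}

In particular $P_1,P_2$ are independent. So $P$ lies on no curve defined over $\Lambda_\Gamma$, and it belongs to the torus. Let $\bar\xi_a$ be the leading coefficient of $\xi_a(P)$, a function of $\zeta$. By \eqref{gram} and Lemma \ref{TraceLem},
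\begin{equation*}
r^2\det(\del_i\log\bar\xi_a)^2=\frac{w}{\ell+2}.
\end{equation*}
So the determinant is a nonzero constant. Expanding the $\bar\xi_a$ as iterated Laurent series and taking constant terms shows that it equals the determinant of their leading exponents. It is therefore rational, and the left hand side is positive. Hence $\ell=-1$ and $\val V=\omega\cdot Z=:t$.

\emph{Absence of cancellation.} As their Jacobian is nonzero, $\bar\xi_1,\bar\xi_2$ are algebraically independent over $\C$. So the leading terms of a Laurent polynomial $\phi=\sum c_m\xi^m$ over $\Lambda_\Gamma$ cannot cancel at $P$, and $\val\phi(P)\leq\val c_0$.

Apply this to $\phi=\prod_j\vt_{D_j}^{\beta_0\cdot D_j}$. We have $\val\vt_{D_j}(P)=\val\del_{D_j}V\geq t$. By Lemma \ref{TraceLem} and (M5), the monomial $z^{\beta_0}$ occurs in $c_0$. Therefore
\begin{equation*}
t\,D\cdot\beta_0\leq\val\phi(P)\leq\omega\cdot\beta_0=\tau\,D\cdot\beta_0,
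\end{equation*}
that is, $t\leq\tau$. If $t=\tau$, genericity gives $\beta_0=(D\cdot\beta_0)Z$, which is impossible because $\beta_0$ is nef. So $t<\tau$, and $\omega+tK_X$ is big. This completes the proof of Theorem \ref{ChamberThm}. \qed

\section{Slope stability in examples}\label{ExampleSec}
\subsection{Del Pezzo surfaces of every degree}
Let $X$ be the blowup of $\PP^2$ at up to eight general points, with any boundary $D$. Take $\omega=H-\sum a_iE_i$, with distinct $a_i\in(0,\frac13)$. Then $\omega+\frac13K_X=\sum(\frac13-a_i)E_i$ is effective, so $\omega+a_iK_X$ is big. All other curves have area at least $\frac13$. By Theorem \ref{ChamberThm}, each $E_i$ concentrates at its own critical point.

\subsection{$X=\Bl_p\PP^2$}
Let $\omega=H-qE$ and $Z=E$. Since $\omega+qK_X=(1-3q)H$, the curve concentrates exactly for $q<\frac13$. So the range found in \cite[Section 5.1]{Stoppa} is optimal, and it excludes the anticanonical class.

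Theorem \ref{EquivThm} (i) applies for all $q\in(0,1)$, with any $s\geq0$ in $(3q-2,q)$. In this example the points $p_k^\pm$ satisfy
\begin{equation*}
\hvt_H=e^{-2\pi k(1-q)}\vt_E^{-1},\qquad \hvt_{H-E}=\pm e^{-\pi kq}\vt_E^{1/2}.
\end{equation*}
If $s=0$ and $q>\frac23$, the first quantity dominates, although $H\cdot E=0$. So the parameter $s$ cannot be dropped from (i).

For $\omega=-K_X$, the ratio $(\vt_E-1)/(W_k-1)$ in Corollary \ref{AnticanCor} tends to $-1$. At the Seshadri constant $c=2$ this gives $\mu_c(\mathcal{O}_E)=\frac9{10}<1$, so one critical point detects the instability.

\subsection{Simple del Pezzo degeneration}
Take the surface of \cite[Section 5.3]{Stoppa}, with $\omega=H-\frac12E_1-rE_2$. The $(-2)$-curve $Z=D_4=E_1$ has area $1-r$ and destabilises for $r$ close to $1$. Here $\delta=\min(1-r,r-\frac12)$, so Theorem \ref{EquivThm} (i) applies with $s=0$ for $r>\frac23$.

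By Theorem \ref{ChamberThm} (iii), $Z$ does not concentrate for $W_k$, contrary to what is stated there. The potential used there has $\vt_{D_3}\vt_{D_5}/\vt_{D_4}^2=e^{2\pi kr}$, whereas the mirror of $k\omega$ requires $e^{-2\pi k(1-r)}$. It corresponds to a class which is negative on $Z$.

\subsection{Degrees $4$ and $5$}
In \cite[Section 5.5]{Stoppa} one has $Z=E_1$ and $\omega=(1+\epsilon)H-\frac12(E_2+E_5)-\epsilon(E_1+E_3+E_4)$, with $\epsilon>0$ small. Then $\omega+\epsilon K_X=(\frac12-\epsilon)(2H-E_2-E_5)$ is big, so we recover that example.

In \cite[Section 5.4]{Stoppa} the class is $\omega=H-\frac12E_1-\epsilon(E_2+E_3+E_4)$. Condition \eqref{big} holds for $D_2=E_2$. It fails for the curve $D_1=H-E_1-E_2$ considered there. The critical point singled out there has $(\vt_{D_1},\vt_{D_2})\to(-1,1)$ at $\epsilon=0$. These are the asymptotics that Theorem \ref{ChamberThm} (i) attaches to $D_2$, so the example should be read with $Z=D_2$.

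\end{document}
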